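\documentclass{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[Pomeron ground states of the $SL(2,\mathbb{C})$ spin magnet]{Pomeron ground states of the $SL(2,\mathbb{C})$ spin magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical solution of the Baxter equation led Korchemsky, Kota\'nski and Manashov to conjecture that the ground state energy $E_N$ of the $SL(2,\mathbb{C})$ magnet of an even number $N$ of reggeized gluons is negative and increases to zero. We prove this conjecture. We also show that the ground state is unique and has the quantum numbers of the Pomeron, that the sequence $E_2,E_4,\ldots$ is strictly concave, and that $|E_N|\le C/N$. As a consequence, every state of the magnet with three or more gluons has a smaller intercept than the BFKL Pomeron.
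\end{abstract}

\maketitle

\section{Introduction}

L.~N.~Lipatov~\cite{Lipatov} and L.~D.~Faddeev and G.~P.~Korchemsky~\cite{FK} discovered that the equation for compound states of $N$ reggeized gluons~\cite{BKP} becomes, in multi-colour QCD, the Schr\"odinger equation of an integrable $SL(2,\mathbb{C})$ spin magnet. The lowest energy $E_N$ of the magnet governs the growth of the $N$-gluon exchange at high energies: its intercept is $1-\alpha_sN_cE_N/(4\pi)$. The value $E_2=-16\ln2$ gives the BFKL Pomeron~\cite{BFKL}. The wish to know $E_N$ for all $N$ was the reason for constructing the Baxter operator and the separated variables of the model~\cite{DKM}. This construction later produced the complex Gustafson integrals of Derkachov, Manashov and Valinevich~\cite{DMV}, and with their help its unitarity was proved~\cite{Manashov}.

The resulting quantization conditions do not tell which of their solutions has the lowest energy, and they have been solved only numerically and for small $N$~\cite{KKM,DKKM,Kotanski}. For $N=2,4,6$ the lowest levels found are $-E_N/4=2.77259$, $0.67416$, $0.39458$. From such data Korchemsky, Kota\'nski and Manashov~\cite{KKM} inferred that for even $N$ the ground state is unique, has total spin $h=1/2$ and zero quasimomentum, and that $E_N$ is negative and increases to zero. Fits suggest $|E_N|\sim1/N$~\cite{Kotanski}. A different analysis of the Baxter equation by de Vega and Lipatov~\cite{dVL} gave instead a four-gluon ground state with conformal spin $2$ and an intercept above that of the BFKL Pomeron. The thermodynamic limit was studied in~\cite{GJS} by analytic continuation of Bethe energies. As far as we know, none of these statements has been proved for $N\ge4$.

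Here we prove the conjecture of~\cite{KKM}, including its assertions about the ground state. In particular,
\begin{equation}\label{main}
E_2<E_4<E_6<\cdots<0,\qquad E_N\ge-\frac CN,\qquad E_N>E_2\quad\text{for all }N\ge3 .
\end{equation}
The precise statement is Theorem~\ref{thm}. We do not obtain the matching estimate $E_N\le-c/N$ for even $N$.

The proof does not use the Baxter equation. It rests on two other properties of the Hamiltonian. The first is reflection positivity. We treat a wave function as an operator from one part of the chain to the other and replace it by its absolute value, an idea taken from the theory of antiferromagnets and of the Hubbard model~\cite{DLS,KLS,Lieb}. The second is a supersymmetry which changes the length of the chain, of the kind known for other chains from~\cite{YF,Beisert,Hagendorf}. Its supercharge is the map between $N$- and $(N+1)$-gluon states found in~\cite{BLV,Vacca}, which is also the coboundary of the cyclic complex~\cite{Connes}. The Pomeron states lie outside the supersymmetric sector, and we reach them by twisting the supercharge with a slowly varying phase.

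Sect.~\ref{sect:model} defines the model. Sect.~\ref{sect:RP} compares chains of different lengths and describes the ground states. In sect.~\ref{sect:bounds} we bound $E_N$ from above and below and prove the theorem. Self-adjointness is treated in \ref{app:sa}, and one kernel estimate in \ref{app:kernel}.

\section{$SL(2,\mathbb{C})$ magnet of reggeized gluons}\label{sect:model}

Each site of the magnet carries the principal series representation with spins $(s,\bar s)=(0,1)$. We use the momentum representation and regard the transverse momenta $p_k$ as complex numbers. The energy levels do not depend on the total momentum~\cite{DKKM}, and the intercept refers to forward scattering, so we work on
\begin{equation*}
X_N=\{p\in\mathbb{C}^N:\ p_1+\dots+p_N=0\},\qquad dp=d^2p_1\cdots d^2p_{N-1}.
\end{equation*}

\subsection{Hilbert space and Hamiltonian}

If the measure $f\,dp$ is invariant under the dilations $p\to tp$, $t>0$, we put
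\begin{equation*}
\oint f\,dp=\int_{1<R(p)<e}f\,dp ,
\end{equation*}
where $R$ is any function which is homogeneous of degree one and positive almost everywhere. Polar coordinates show that the choice of $R$ does not matter. We use the same symbol on other vector spaces. Choosing $R$ to depend on only some of the variables, one may integrate over the others first.

The Mellin transform decomposes $L_2(X_N)$ into the spaces $\HH_N^\nu$, $\nu\in\mathbb{R}$, of functions such that
\begin{equation}
\phi(tp)=t^{1-N+2i\nu}\phi(p),\qquad \|\phi\|^2=\oint|\phi|^2dp<\infty .
\end{equation}
A state in $\HH^\nu_N$ with angular momentum $n_h$ has total spin $h=(1+n_h)/2+i\nu$. A \emph{test function} is an element of $\HH_N^\nu$ whose restriction to the unit sphere is smooth and vanishes near the planes $p_k=0$.

The Hamiltonian is $H_N=H_{12}+H_{23}+\dots+H_{N1}$. To write down $H_{12}$ we put
\begin{equation*}
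a=|p_1|,\quad b=|p_2|,\quad\theta=\arg(p_1/p_2),\quad p'=(p_1+l,\,p_2-l,\,p_3,\dots,p_N),
\end{equation*}
and mark by a prime any quantity evaluated at $p'$. On test functions
\begin{equation}\label{H12}
H_{12}\phi=\lim_{\delta\to0}\left[\ln\frac{a^2b^2}{\delta^4}\,\phi-\int_{|l|>\delta}\frac{d^2l}{\pi|l|^2}\,2\cos(\theta-\theta')\,\phi'\right].
\end{equation}
This is the BFKL operator $\ln|p_1p_2|^2+\sum_\pm e^{\pm i\theta}\ln|z_1-z_2|^2e^{\mp i\theta}+\mathrm{const}$, with the weight $\prod|p_k|$ of the usual norm absorbed in $\phi$; see Eqs.~(6) and (10) of~\cite{dVL}. The energy is normalized as in~\cite{KKM}. The identity $p_1'p_2-p_1p_2'=l(p_1+p_2)$ gives the more familiar form of the kernel,
\begin{equation}\label{cos}
\frac{2\cos(\theta-\theta')}{|l|^2}=\frac{\kappa+\kappa^{-1}}{|l|^2}-\frac{|p_1+p_2|^2}{aba'b'},\qquad\kappa=\frac{ab'}{a'b}.
\end{equation}
The Hamiltonian commutes with rotations of the plane, with the cyclic permutation $\mathbb{P}$ of the momenta and with their mirror permutation $\mathbb{M}$. On $\HH_N^0$ it also commutes with complex conjugation.

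We shall use the Schur test in the following form. Let $|k(p,p')|$ be symmetric and homogeneous of degree $-2$, and let $W>0$ be homogeneous. Then the norm of the operator $\phi\mapsto\int k\,\phi'\,d^2l$ is at most
\begin{equation}\label{Schur}
\sup_p\int|k(p,p')|\,\frac{W'}{W}\,d^2l .
\end{equation}
Indeed, one applies the Cauchy--Schwarz inequality and uses the symmetry of $\oint dp\int d^2l$ under $p\leftrightarrow p'$.

\subsection{Quadratic form}

From now on
\begin{equation*}
W=\frac1a+\frac1b,\qquad V=\frac{a-b}{a+b}\,\ln\frac{a^2}{b^2}\ge0 .
\end{equation*}
For every $\phi\in\HH_N^\nu$ we define a number in $(-\infty,+\infty]$ by
\begin{equation}\label{form}
\begin{split}
\EE_{12}[\phi]={}&\oint(V-8\ln2)|\phi|^2dp\\
&+\sum_\pm\oint dp\int d^2l\,\frac{WW'}{2\pi|l|^2}\left|\frac{e^{\pm i\theta}\phi}{W}-\frac{e^{\pm i\theta'}\phi'}{W'}\right|^2 ,
\end{split}
\end{equation}
and we put $\EE=\EE_{12}+\dots+\EE_{N1}$. The next lemma is proved in \ref{app:sa}.

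\begin{lemma}\label{lem:form}
(a) Let $q$ be a linear function of the momenta such that $q'=q\pm l$. Suppose that $\oint\big(\big|\ln\frac a{|q|}\big|+\big|\ln\frac b{|q|}\big|\big)|\phi|^2dp<\infty$. Then
\begin{equation}\label{trunc}
\begin{split}
\EE_{12}[\phi]=\lim_{\delta\to0}\oint dp\,\bigg[&\ln\frac{a^2b^2}{\delta^4|q|^4}\,|\phi|^2\\
&-\int_{|l|>\delta\max(|q|,|q'|)}\frac{d^2l}{\pi|l|^2}\,2\cos(\theta-\theta')\,\overline{\phi}\,\phi'\bigg].
\end{split}
\end{equation}
(b) The form $\EE$ is closed on the set where it is finite. Its self-adjoint operator has compact resolvent and coincides with $H_N$ on test functions. The test functions are a core for this operator, and hence for $\EE$.
\end{lemma}

We keep the name $H_N$ for the self-adjoint operator. Let $E_N(\nu)$ be its lowest eigenvalue in $\HH_N^\nu$, and let
\begin{equation*}
E_N=\inf_\nu E_N(\nu).
\end{equation*}
No condition is imposed on the quasimomentum, that is, on the eigenvalue of $\mathbb{P}$. For $N=2$ Eq.~(\ref{form}) gives $E_2=-16\ln2$, with the ground state $1/|p_1|$.

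\section{Reflection positivity}\label{sect:RP}

\subsection{Wave functions as operators}

We cut a chain of length $N=m+n$ into pieces of lengths $m,n\ge1$ and rename the momenta of the second piece,
\begin{equation*}
(p_{m+1},\dots,p_N)=(-k_n,\dots,-k_1),\qquad q=p_1+\dots+p_m=k_1+\dots+k_n .
\end{equation*}
The space $\LL_m=L_2(\mathbb{C}^m)$ is the direct integral of the spaces $\LL_m(q)$ with fixed total momentum. A function $\phi\in\HH^\nu_{m+n}$ is the kernel of a family of Hilbert--Schmidt operators $\phi_q:\LL_n(q)\to\LL_m(q)$, and $\|\phi\|^2=\oint\|\phi_q\|^2_{\rm HS}\,d^2q$. If the fibres over $q$ and $tq$ are identified by the unitary dilation, homogeneity means that $\phi_{tq}=t^{-1+2i\nu}\phi_q$. Products, adjoints and polar decompositions will be taken separately for each $q$. The adjoint family has the kernel
\begin{equation}\label{adjoint}
\phi^\dagger(p_1,\dots,p_N)=\overline{\phi(-p_N,\dots,-p_1)} .
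\end{equation}
This operation reverses the order of the bonds and preserves their energies~(\ref{form}).

The bonds $(m,m+1)$ and $(N,1)$ cross the cut. To describe them we introduce two unitary groups on $L_2(\mathbb{C})$,
\begin{equation}
(A_l^\pm f)(p)=e^{\pm i(\arg p-\arg(p+l))}f(p+l),\qquad l\in\mathbb{C}.
\end{equation}
For the bond $(m,m+1)$ the function $2\cos(\theta-\theta')\phi'$ is the kernel of $\sum_\pm A_l^\pm\phi_{q+l}(A_l^\pm)^\dagger$, where $A_l^\pm$ acts on the last site of each piece. For the bond $(N,1)$ the same holds with the first sites, after the change $l\to-l$.

These two groups generate the von Neumann algebra of all bounded operators on $L_2(\mathbb{C})$. Indeed, they are obtained from translations by conjugation with $e^{\pm i\arg p}$. An operator commuting with both can therefore be written as $e^{i\arg p}fe^{-i\arg p}=e^{-i\arg p}ge^{i\arg p}$, where $f$ and $g$ are multiplications in the coordinate representation. Thus $e^{2i\arg p}f=g\,e^{2i\arg p}$. Away from the diagonal the coordinate kernel of $e^{2i\arg p}$ has modulus $1/(\pi|z-w|^2)$. Hence $f(w)=g(z)$ for almost all $z,w$, and the operator is a scalar.

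It is convenient to treat three chains together. Let $\mathcal{K}$ be the real Hilbert space of self-adjoint families
\begin{equation*}
\Phi=\begin{pmatrix}\alpha&\phi\\ \phi^\dagger&\beta\end{pmatrix},\qquad\alpha\in\HH^0_{2m},\quad\beta\in\HH^0_{2n},\quad\phi\in\HH^\nu_{m+n},
\end{equation*}
acting on $\LL_m(q)\oplus\LL_n(q)$, with $\langle\Phi,\Psi\rangle=\oint\operatorname{Tr}\Phi_q\Psi_q\,d^2q$. The factor $t^{2i\nu}$ amounts to a unitary conjugation of the block matrix. So the positive and negative parts $\Phi_\pm$ and $|\Phi|=\Phi_++\Phi_-$ again belong to $\mathcal K$. The element $\Phi_+$ is the point of the cone $\{\Psi\ge0\}$ nearest to $\Phi$, and therefore $\Phi\mapsto\Phi_+$ is $1$-Lipschitz. We put $\bar E=\frac12\big(E_{2m}(0)+E_{2n}(0)\big)$ and
\begin{align}
\FF[\Phi]={}&\EE[\alpha]-E_{2m}(0)\|\alpha\|^2+\EE[\beta]-E_{2n}(0)\|\beta\|^2+2\big(\EE[\phi]-\bar E\|\phi\|^2\big),\notag\\
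J_\delta(\Phi,\Psi)={}&\sum_A\oint d^2q\int_{|l|>\delta\max(|q|,|q+l|)}\frac{d^2l}{\pi|l|^2}\operatorname{Tr}\big(\Phi_qA_l\Psi_{q+l}A_l^\dagger\big).\label{J}
\end{align}
The sum runs over four groups: $A^+$ and $A^-$, acting either on the first or on the last site of both $\LL_m$ and $\LL_n$. The form $J_\delta$ is symmetric, and it is bounded by the Schur test with the weight $1/|q|$. Its integrand is nonnegative when $\Phi,\Psi\ge0$.

\begin{lemma}\label{lem:RP}
If $\FF[\Phi]<\infty$ and $\epsilon>0$, then
\begin{equation}\label{RP}
\FF\big[|\Phi|\big]+4J_\epsilon(\Phi_+,\Phi_-)\le\FF[\Phi].
\end{equation}
\end{lemma}

\pf
Suppose first that the entries of $\Phi$ are test functions. A bond inside the first piece defines, for each $q$, a closed semibounded form on $\LL_m(q)$. If $L_q$ is its operator, the energy of this bond in the state $\phi$ is $\oint\operatorname{Tr}(L_q\phi_q\phi_q^\dagger)\,d^2q$. Here the trace is the increasing limit over the truncations $\min(L_q,M)$, and the formula holds for every $\phi$. By~(\ref{adjoint}), the bonds inside the second piece are expressed in the same way through $\phi^\dagger\phi$. The diagonal blocks of $\Phi^2$ are $\alpha^2+\phi\phi^\dagger$ and $\beta^2+\phi^\dagger\phi$. Hence the total contribution of the inner bonds to $\FF[\Phi]$ depends only on $\Phi^2$. The same is true of the subtracted constants.

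To the crossing bonds we apply Lemma~\ref{lem:form}(a), with $q$ the momentum passing through the cut. The logarithm in~(\ref{trunc}) is a function of the first piece plus a function of the second. So its total contribution, and also the hypothesis of the lemma, depend only on $\Phi^2$. The hypothesis holds for $\Phi$, since $\ln|q|$ is integrable on the sphere, and consequently it holds for $|\Phi|$. The remaining terms of~(\ref{trunc}) add up to $-J_\delta(\Phi,\Phi)$. Since $|\Phi|^2=\Phi^2$,
\begin{equation*}
\FF[\Phi]-\FF\big[|\Phi|\big]=\lim_{\delta\to0}\big(J_\delta(|\Phi|,|\Phi|)-J_\delta(\Phi,\Phi)\big)=4\lim_{\delta\to0}J_\delta(\Phi_+,\Phi_-).
\end{equation*}
The last expression grows as $\delta$ decreases, which gives~(\ref{RP}). A general $\Phi$ is a limit of test elements in the form norm. The inequality survives this limit because $\Phi_\pm$ and $J_\epsilon$ are continuous and $\FF$ is lower semicontinuous.
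\epf

Take $\alpha=\beta=0$. Then $|\Phi|$ is block diagonal, with blocks $|\phi^\dagger|=(\phi\phi^\dagger)^{1/2}$ and $|\phi|=(\phi^\dagger\phi)^{1/2}$, so that $\FF[|\Phi|]\ge0$. (In the rest of this section $|\phi|$ denotes this operator modulus.) Lemma~\ref{lem:RP} gives $\EE[\phi]\ge\bar E\|\phi\|^2$. It follows that $\FF\ge0$ on $\mathcal K$. The case $m=n$ shows that $E_{2m}=E_{2m}(0)$, and we arrive at
\begin{equation}\label{concave}
E_{m+n}(\nu)\ge\tfrac12\big(E_{2m}+E_{2n}\big),\qquad m,n\ge1 .
\end{equation}

\begin{lemma}\label{lem:equality}
Suppose that $\EE[\phi]=\bar E\|\phi\|^2$, and let $\phi=U|\phi|$ be the polar decomposition. Then $|\phi^\dagger|$ and $|\phi|$ are ground states of $H_{2m}$ and $H_{2n}$. The partial isometry $U:\LL_n\to\LL_m$ intertwines every bounded operator acting on the first site, and every bounded operator acting on the last site.
\end{lemma}

\pf
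We first show that, if $\Psi\ge0$ and $\FF[\Psi]=0$, the projection $\Pi$ onto the closure of the range of $\Psi$ commutes with all $A_l$.

Take $\Sigma\ge0$ with $\FF[\Sigma]<\infty$ and put $\Sigma_t=(\Sigma-t\Psi)_+$. This element minimizes $\|\Xi-\Sigma\|^2+2t\langle\Xi,\Psi\rangle$ over $\Xi\ge0$. Comparison with $\Sigma_*=\Pi^\perp\Sigma\,\Pi^\perp$ gives
\begin{equation*}
\|\Sigma_t-\Sigma\|^2+2t\langle\Sigma_t,\Psi\rangle\le\|\Sigma_*-\Sigma\|^2 .
\end{equation*}
Thus $\Sigma_t$ is bounded as $t\to\infty$. Any weak limit point $\Xi$ is nonnegative and orthogonal to $\Psi$, so $\Xi=\Pi^\perp\Xi\,\Pi^\perp$. It also satisfies $\|\Xi-\Sigma\|\le\|\Sigma_*-\Sigma\|$, and therefore $\Xi=\Sigma_*$. So $\Sigma_t\to\Sigma_*$ weakly, while $t^{-1}(\Sigma-t\Psi)_-\to\Psi$ in norm.

Since $\Psi$ is a null vector of the nonnegative form $\FF$, Lemma~\ref{lem:RP} gives
\begin{equation*}
0\le4J_\epsilon\big(\Sigma_t,(\Sigma-t\Psi)_-\big)\le\FF[\Sigma-t\Psi]=\FF[\Sigma].
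\end{equation*}
Dividing by $t$ we find $J_\epsilon(\Pi^\perp\Sigma\,\Pi^\perp,\Psi)=0$. By Lemma~\ref{lem:RP} the admissible $\Sigma$ are dense in the cone, so this holds for every $\Sigma\ge0$. We choose $\Sigma$ with all $\Sigma_q$ injective. The integrand of~(\ref{J}) is nonnegative, hence $\Pi_q^\perp A_l\Pi_{q+l}=0$ for almost all $q,l$. By continuity $\Pi^\perp A_l\Pi=0$ for all $l$. As $A_l^\dagger=A_{-l}$, the projection $\Pi$ commutes with $A_l$.

Now let $\Phi$ have the entries $\alpha=\beta=0$ and $\phi$. Then $\FF[\Phi]=0$, and $\FF[|\Phi|]=0$ by Lemma~\ref{lem:RP}. This proves the first assertion. It also shows that $\Psi=\Phi+|\Phi|\ge0$ is a null vector of $\FF$. Its range projection is
\begin{equation*}
\Pi=\frac12\begin{pmatrix}UU^\dagger&U\\U^\dagger&U^\dagger U\end{pmatrix}.
\end{equation*}
Hence $U$ intertwines the groups $A^\pm$ at either end, and so it intertwines the algebras which they generate.
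\epf

\subsection{Ground states}

Lemma~\ref{lem:equality} says that $U$ acts trivially at the ends of a piece. The cyclic symmetry allows us to carry this information to the other sites.

An operator $\LL_j\to\LL_{j'}$ which intertwines all operators on the last site has the form $X\otimes1$. For the first site it has the form $1\otimes X$. We shall use the following consequence, in which $\LL_0=\mathbb{C}$.

\begin{itemize}
\item[$(*)$] Let $X:\LL_j\to\LL_{j'}$, $j\le j'$, satisfy $X\otimes1=\tau\,(1\otimes X)$ with $\tau\neq0$. Then $X=1\otimes\dots\otimes1\otimes X_0$ with $X_0:\LL_0\to\LL_{j'-j}$. In particular $X$ is a scalar if $j=j'$, and it is not surjective if $j<j'$.
\end{itemize}
Indeed, for $j\ge1$ the relation shows that $X$ intertwines the operators on the first site. So $X=1\otimes X'$, and $X'$ satisfies the same relation.

Note also that a bounded operator on $\LL_j$ which commutes with the total momentum can be applied to any $j$ consecutive arguments of a wave function, the other arguments being fixed.

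\begin{proposition}\label{prop:unique}
Let $N=2m$. Then $E_N(\nu)>E_N$ for $\nu\ne0$, and $E_N$ is a simple eigenvalue in $\HH_N^0$. Its eigenfunction $\Omega_N$ can be chosen so that almost all the operators $(\Omega_N)_q$ are positive and injective. It is then real and invariant under $\mathbb{P}$, $\mathbb{M}$ and rotations.
\end{proposition}

\pf
Let $\mathcal G$ be the union over $\nu$ of the eigenspaces of $H_N$ in $\HH_N^\nu$ with eigenvalue $E_N$. Each of these spaces has an orthogonal basis of eigenvectors of $\mathbb P$. Let $\phi\ne0$ be such a vector. We take $n=m$ and write $\phi=U|\phi|$.

First, $U$ is unitary. For $j\le m$ let $\Pi_j$ be the smallest projection on $\LL_j$ which commutes with the total momentum and leaves $\phi$ unchanged when applied to $j$ consecutive arguments. Since $\phi$ is an eigenvector of $\mathbb P$, it does not matter which arguments are chosen. We have $\Pi_m=UU^\dagger$. By Lemma~\ref{lem:equality} this projection has both the form $X\otimes1$ and the form $1\otimes Y$. Minimality gives $X=Y=\Pi_{m-1}$. By $(*)$ the projection is a scalar, so $UU^\dagger=1$. The same argument for $\phi^\dagger$ gives $U^\dagger U=1$.

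Second, $U$ is a scalar. Call a unitary operator $O$ on $\LL_m$ admissible if it commutes with the total momentum and $O\phi\in\mathcal G$. The operator $U^\dagger$ is admissible, because $U^\dagger\phi=|\phi|$. If $O$ is admissible, then $O\phi$ has the polar decomposition $(OU)|\phi|$. By Lemma~\ref{lem:equality} both $OU$ and $U$ act trivially on the last site, so $O=O'\otimes1$. The function $(1\otimes O')\phi$ is a multiple of a cyclic shift of $O\phi$. Hence $1\otimes O'$ is admissible too, and $O'$ acts trivially on its own last site. After $m$ such steps we conclude that $O$ is a scalar.

Thus $\phi$ is a multiple of the positive injective family $|\phi|$, and in particular $\nu=0$. Two such families cannot be orthogonal, so the eigenvalue is simple.

Third, consider $\phi_*=(\sum_k|p_k|^2)^{(1-N)/2}\in\HH_N^0$. It is a positive superposition of the functions $\prod_ke^{-t|p_k|^2}$, so it defines a nonnegative family. Therefore $\langle\phi_*,\Omega_N\rangle>0$. Complex conjugation, $\mathbb P$, $\mathbb M$ and rotations fix $\phi_*$ and multiply $\Omega_N$ by a constant. This constant must be $1$.
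\epf

\begin{proposition}\label{prop:strict}
The inequality~(\ref{concave}) is strict for $m\neq n$.
\end{proposition}

\pf
Suppose that equality holds with $m>n$. Let $\phi$ be a corresponding eigenfunction which is also an eigenvector of $\mathbb P$. By Lemma~\ref{lem:equality} and Proposition~\ref{prop:unique}, $|\phi^\dagger|$ and $|\phi|$ are multiples of $\Omega_{2m}$ and $\Omega_{2n}$. Hence $U$ is unitary, $U=X\otimes1$, and we may assume that $\phi=(X\otimes1)\Omega_{2n}$. A cyclic shift of this equation gives $\phi=\tau\,(1\otimes X)\Omega_{2n}$ with $|\tau|=1$. The operators $(\Omega_{2n})_q$ have dense range, so $X\otimes1=\tau\,(1\otimes X)$. By $(*)$ the operator $X:\LL_{n-1}\to\LL_{m-1}$ is not surjective, a contradiction.
\epf

\section{Bounds on the energy}\label{sect:bounds}

In this section $\nu=0$ and, until the final subsection, $N\ge4$ is even. We write $p_k=x_k-x_{k-1}$ and regard a point of $X_N$ as a closed polygon with vertices $x_1,\dots,x_N$, taken up to translation. We describe a state by the function
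\begin{equation*}
\psi=\phi\prod_k\sqrt\pi\,|p_k|,\qquad\|\psi\|^2=\oint|\psi|^2d\mu_N,\qquad d\mu_N=\frac{dp}{\prod_k\pi|p_k|^2}.
\end{equation*}
It is homogeneous of degree one. Insertion of a vertex $y$ between $x_k$ and $x_{k+1}$ gives
\begin{equation}\label{mu}
d\mu_{N+1}=d\mu_N\,w(x_k,y,x_{k+1})\,d^2y,\qquad w(x,y,z)=\frac{|x-z|^2}{\pi|x-y|^2|y-z|^2}.
\end{equation}
The integral of $w$ over $|y-x|,|y-z|>\delta$ equals $2\ln(|x-z|^2/\delta^2)+o(1)$. Together with~(\ref{cos}) this turns~(\ref{H12}) into
\begin{equation}\label{dipole}
\begin{split}
H_N\psi=\sum_{k=1}^N\int d^2y\,\Big[&w(x_k,y,x_{k+1})\big(\psi-\psi|_{x_k\to y}-\psi|_{x_{k+1}\to y}\big)\\
&+w(x_{k-1},y,x_{k+1})\,\psi|_{x_k\to y}\Big].
\end{split}
\end{equation}
For a test function each of the two lines is an absolutely convergent integral.

\subsection{A state of zero energy}

Zero-energy solutions of the Baxter equation are discussed in~\cite{DKKM,Kotanski}. We need an actual eigenvector, and we obtain it from cohomology.

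\begin{proposition}\label{prop:zero}
There is a nonzero $\psi\in\HH_N^0$ such that $H_N\psi=0$ and $\mathbb P\psi=-\psi$.
\end{proposition}

\pf
Define operators which raise and lower the number of vertices,
\begin{align*}
(d\psi)(x_1,\dots,x_{n+1})&=\sum_{k=1}^{n+1}(-1)^{k-1}\psi(x_1,\dots,\widehat{x_k},\dots,x_{n+1}),\\
(\partial\psi)(x_1,\dots,x_n)&=\sum_{j=1}^n(-1)^j\int d^2y\,w(x_j,y,x_{j+1})\,\psi(x_1,\dots,x_j,y,x_{j+1},\dots,x_n).
\end{align*}
In the last term of the second line $y$ is placed after $x_n$, and the weight is $w(x_n,y,x_1)$. Clearly $d^2=0$.

Call a function on $X_n$ \emph{regular} if it is Lipschitz, is homogeneous of degree one, vanishes on the planes $p_k=0$, and satisfies $\mathbb P\psi=(-1)^{n-1}\psi$. The operator $d$ preserves regularity. Indeed, $d\psi$ is the sum of the cyclic shifts of its first term, taken with the required signs. When two neighbouring vertices coincide, two terms of $d\psi$ cancel and the others vanish. A regular function is $O(\min|p_k|)$. Moreover,
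\begin{equation}\label{conv}
\oint\min|p_k|\,\max|p_k|\,d\mu_n<\infty ,
\end{equation}
as one sees by using all edges except the longest as coordinates and estimating $\min|p_k|\le\prod|p_k|^{1/n}$. In particular regular functions have finite norm.

Let $\xi$ be a test function with $\mathbb P\xi=-\xi$. The $j$th term of $\partial\xi$ is $|x_j-x_{j+1}|^2$ times a function which is smooth on the sphere and vanishes when any other edge is short. The terms are cyclic shifts of one another. So $\partial\xi$ is regular. We claim that
\begin{equation}\label{susy}
H_N\xi=\partial d\xi+d\partial\xi .
\end{equation}
The terms of $\partial d\xi$ in which $y$ itself is deleted give $\sum_j w(x_j,y,x_{j+1})\,\xi$. The term in which $y$ is inserted after $x_j$ and a vertex $x_k\notin\{x_j,x_{j+1}\}$ is deleted occurs in both $\partial d\xi$ and $d\partial\xi$. Its signs there are $(-1)^{j+k-1}$ and $(-1)^{j+k}$ for $k<j$, and the reverse for $k>j$, so it cancels. The terms of $\partial d\xi$ with $k=j,j+1$ complete the first line of~(\ref{dipole}). The remaining terms of $d\partial\xi$, where $y$ takes the place of the deleted vertex, give the second line. In the two terms with $x_1$ deleted and $y$ in the last place one uses $\mathbb P\xi=-\xi$. This proves~(\ref{susy}).

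Let $\sigma$ be a regular function on $X_N$. By~(\ref{mu}) and the cyclic symmetry,
\begin{equation}\label{orth}
\langle\partial d\xi,\sigma\rangle=\frac N{N+1}\oint\overline{d\xi}\;d\sigma\;d\mu_{N+1}.
\end{equation}
Here each term of $d\sigma$ gives an absolutely convergent integral, by~(\ref{conv}).

Next we construct a regular function $\chi$ with $d\chi=0$. Let $c_t(x)=1$ if $\operatorname{Re}x_k>t$ exactly for the odd $k$, let $c_t(x)=-1$ if this holds exactly for the even $k$, and let $c_t(x)=0$ otherwise. Then $dc_t=0$. For if a term of $dc_t$ is nonzero, exactly one pair of neighbouring vertices of the $(N+1)$-gon lies on the same side of the line $\operatorname{Re}x=t$. Only the deletion of one of these two vertices contributes, and the two contributions cancel. We put
\begin{equation*}
\begin{split}
\chi=\int c_t\,dt={}&\Big(\min_{k\ \rm odd}\operatorname{Re}x_k-\max_{k\ \rm even}\operatorname{Re}x_k\Big)_+\\
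&-\Big(\min_{k\ \rm even}\operatorname{Re}x_k-\max_{k\ \rm odd}\operatorname{Re}x_k\Big)_+ .
\end{split}
\end{equation*}

To separate $\chi$ from the range of $d$, take a smooth probability density $\rho$ on $\mathbb C$ with compact support. Let $\dot\rho$ be its derivative in the real direction. The functional
\begin{equation*}
I(\psi)=\int\psi(x_1,\dots,x_N)\,\dot\rho(x_1)\rho(x_2)\cdots\rho(x_N)\,d^2x_1\cdots d^2x_N
\end{equation*}
is bounded on $\HH_N^0$. It vanishes on $d\eta$ for every regular function $\eta$ of $N-1$ vertices. The first term of $d\eta$ gives zero because $\int\dot\rho=0$. Each of the others gives $\pm\int\eta\,\dot\rho\,\rho\cdots\rho$. As $\eta$ is cyclically invariant, this integral is proportional to the derivative of $\int\eta\,\rho\cdots\rho$ under a common translation, which is zero. On the other hand, with $f(t)=\int_{\operatorname{Re}x>t}\rho\,d^2x$ and $N=2m$,
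\begin{equation*}
I(\chi)=\int\frac{df}{dt}\,\big[f^{m-1}(1-f)^m+f^m(1-f)^{m-1}\big]dt=-\frac{\Gamma(m)^2}{\Gamma(2m)}\ne0 .
\end{equation*}

Finally, put $\sigma=\chi-d\partial\xi$. This function is regular, $d\sigma=0$ and $I(\sigma)=I(\chi)$. By~(\ref{susy}) and~(\ref{orth}),
\begin{equation*}
\|\chi-H_N\xi\|^2=\|\sigma\|^2+\|\partial d\xi\|^2\ge|I(\chi)|^2/\|I\|^2>0 .
\end{equation*}
The functions $\xi$ are a core for $H_N$ in the subspace $\mathbb P=-1$. So the range of $H_N$ is not dense in this subspace, and $H_N$ has a kernel there.
\epf

\subsection{Lower bound}

The relation~(\ref{susy}) is not available when $\mathbb P=1$, because alternating signs cannot be placed around an $(N+1)$-gon. We spread the missing sign evenly along the chain. The result is a lattice analogue of the anticommutator of the lowest Neveu--Schwarz supercharges.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C_0$ such that
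\begin{equation*}
E_N\ge-C_0\,N\Big(1-\cos\frac\pi{N+1}\Big).
\end{equation*}
\end{proposition}

\pf
By Proposition~\ref{prop:unique} it suffices to estimate the energy of a real test function $\psi$ with $\mathbb P\psi=\psi$. Put $\omega=\pi/(N+1)$, $c=\cos\omega$ and
\begin{equation*}
\lambda(x,y,z)=\frac{|y-z|}{|x-y|+|y-z|},\qquad F=\lambda\,e^{-i\omega/2}+(1-\lambda)\,e^{i\omega/2}.
\end{equation*}
On an $(N+1)$-gon let $\psi_j$ be the value of $\psi$ on the polygon with $x_j$ deleted. Let $\lambda_j$ and $F_j$ be the values of $\lambda$ and $F$ at $(x_{j-1},x_j,x_{j+1})$. Since $(-e^{i\omega})^{N+1}=1$, we can form
\begin{equation}
\Theta=\sum_{j\bmod(N+1)}(-e^{i\omega})^jF_j\psi_j .
\end{equation}
We have $|F_j|\le1$ and
\begin{equation*}
\operatorname{Re}\big(e^{i\omega}\overline{F_j}F_{j+1}\big)=1-(1-c)g_j,\qquad g_j=\lambda_j+(1-\lambda_{j+1})+2c\,\lambda_j(1-\lambda_{j+1}).
\end{equation*}
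Therefore
\begin{equation}\label{square}
\begin{split}
0\le|\Theta|^2\le\sum_j\Big[&\psi_j(\psi_j-\psi_{j-1}-\psi_{j+1})+2(1-c)g_j\psi_j\psi_{j+1}\\
&+\sum_{i=2}^{N-1}(-1)^i\operatorname{Re}\big((e^{\mathrm{i}\omega})^{i}\,\overline{F_j}F_{j+i}\big)\psi_j\psi_{j+i}\Big].
\end{split}
\end{equation}
We integrate this with $d\mu_{N+1}$. The first term is integrable by~(\ref{dipole}). The second is integrable because $g_j$ vanishes linearly at $x_j=x_{j+1}$. On the support of each remaining term all edges have comparable lengths. All $j$ contribute equally, so we keep $j=0$.

On $(N-1)$-gons define $u_-$ and $u_+$ by
\begin{equation*}
u_-=\int d^2y\,(\lambda w)(x_{N-1},y,x_1)\,\psi(y,x_1,\dots,x_{N-1})
\end{equation*}
and by the same formula with $1-\lambda$ in place of $\lambda$. Let $u=u_-+u_+$. Eqs.~(\ref{mu}) and~(\ref{dipole}) give
\begin{equation}\label{first}
\oint\psi_0(\psi_0-\psi_{-1}-\psi_1)\,d\mu_{N+1}=\frac1N\langle\psi,H_N\psi\rangle-\|u\|^2 .
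\end{equation}

In the second line of~(\ref{square}) write the summation index as $k+1$. The vertices $x_0$ and $x_{k+1}$ are not neighbours, so the integrals over them factorize. They insert vertices into two edges of an $(N-1)$-gon which are $k$ steps apart. Let $S$ be the unitary cyclic shift which advances the edge of insertion by one step. The integral of the second line is then
\begin{equation*}
\mathcal N=-\sum_{\varepsilon,\varepsilon'=\pm1}\big\langle u_\varepsilon,M_{(\varepsilon'-\varepsilon)/2}(-S)\,u_{\varepsilon'}\big\rangle,\qquad M_s(z)=\sum_{k=1}^{N-2}z^k\cos\big((k+1+s)\omega\big).
\end{equation*}
The eigenvalues $z$ of $-S$ satisfy $z^{N-1}=-1$. Hence $|\arg z|\ge\pi/(N-1)>\omega$ and $D=2c-z-z^{-1}>0$. The sum $DM_s$ telescopes. Using $(N+1)\omega=\pi$ we find
\begin{equation*}
DM_s(z)=z\cos(1+s)\omega+z^{-1}\cos(1-s)\omega-\cos(2+s)\omega-\cos(2-s)\omega ,
\end{equation*}
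and consequently
\begin{equation}
\begin{pmatrix}M_0&M_1\\M_{-1}&M_0\end{pmatrix}+\begin{pmatrix}c&\cos2\omega\\ \cos2\omega&c\end{pmatrix}=\frac{2\sin^2\omega}{D}\begin{pmatrix}1&z^{-1}\\z&1\end{pmatrix}\ge0 .
\end{equation}
This bounds the nonlocal sum by a local expression,
\begin{equation}\label{nonlocal}
\begin{split}
\mathcal N&\le c\big(\|u_-\|^2+\|u_+\|^2\big)+2\cos2\omega\,\langle u_-,u_+\rangle\\
&=\|u\|^2-(1-c)\big(\|u\|^2+2(1+2c)\langle u_-,u_+\rangle\big).
\end{split}
\end{equation}
Combining (\ref{square}), (\ref{first}) and (\ref{nonlocal}) we obtain $\langle\psi,H_N\psi\rangle\ge-N(1-c)\,\mathcal R$, where
\begin{equation}\label{R}
\mathcal R=2\oint g_0\psi_0\psi_1\,d\mu_{N+1}-\|u\|^2-2(1+2c)\langle u_-,u_+\rangle .
\end{equation}
The form $\mathcal R$ involves only one bond of the chain. We show in \ref{app:kernel} that $|\mathcal R|\le C_0\|\psi\|^2$.
\epf

\subsection{The Pomeron sequence}

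We can now collect the results.

\begin{theorem}\label{thm}
(i) For even $N$ the lowest energy $E_N$ is attained only at $\nu=0$, and the ground state is unique up to a factor. It has total spin $h=1/2$, zero quasimomentum and mirror parity $+1$.

(ii) One has $-16\ln2=E_2<E_4<E_6<\cdots<0$, and $2E_N>E_{N-2}+E_{N+2}$ for every even $N\ge4$.

(iii) There is an absolute constant $C$ such that $E_N\ge-C/N$ for all $N\geq2$. In particular $E_N\to0$ along the even integers.

(iv) For every $N\ge3$, even or odd, $E_N>E_2$.
\end{theorem}

\pf
Part (i) is Proposition~\ref{prop:unique}. For even $N\ge4$ Proposition~\ref{prop:zero} provides an eigenfunction of energy zero with $\mathbb P=-1$. By (i) it is not a ground state, so $E_N<0$. Proposition~\ref{prop:lower} gives (iii) for even $N$.

Proposition~\ref{prop:strict} with $m=n+2$ shows that the differences $E_{N+2}-E_N$, for even $N$, decrease strictly. If one of them were not positive, $E_N$ would tend to $-\infty$, contrary to the bound just proved. This completes (ii). For odd $N$, Eq.~(\ref{concave}) gives $E_N\ge\frac12(E_{N-1}+E_{N+1})>E_{N-1}$. This proves the rest of (iii) and, together with (ii), part (iv).
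\epf

Since $\Omega_N$ is invariant under $\mathbb P$ and $\mathbb M$, it is compatible with Bose symmetry and has the charge parity of the Pomeron~\cite{KKM}. Thus every even number of gluons forms a state with intercept above one. These intercepts decrease with $N$ and exceed one by at most $O(1/N)$. In particular, the four-gluon level below $E_2$ reported in~\cite{dVL} cannot belong to the spectrum of $H_4$ in the spaces $\HH_4^\nu$. The numerical data suggest that $NE_N$ has a strictly negative limit along the even integers. This remains open.

\appendix

\section{Self-adjointness}\label{app:sa}

This Appendix proves Lemma~\ref{lem:form}. Constants here may depend on $N$ and $\nu$.

\emph{Truncation.} For $k\in\mathbb C$ put
\begin{equation*}
\int_{|l|>\epsilon}\frac{|k|\,d^2l}{\pi|l|^2|k+l|}=\ln\frac{|k|^2}{\epsilon^2}+4\ln2+\varrho\big(\epsilon/|k|\big).
\end{equation*}
The classical evaluation of the BFKL eigenvalue~\cite{BFKL} says that $\varrho(t)\to0$ as $t\to0$. The integral decreases with $\epsilon$, so $|\varrho(t)|\le C(1+\ln_+t)$.

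We restrict the $l$-integral in~(\ref{form}) to $|l|>\delta\max(|q|,|q'|)$, with $\delta<1/2$. By monotone convergence the result tends to $\EE_{12}[\phi]$. The excluded set lies between the discs of radii $\delta|q|$ and $\delta|q|/(1-\delta)$. On expanding the square, the mixed terms give the second line of~(\ref{trunc}). After the exchange $p\leftrightarrow p'$ in the terms with $|\phi'|^2$, the coefficient of $|\phi|^2$ becomes
\begin{equation*}
V-8\ln2+2\int_{|l|>\delta\max(|q|,|q'|)}\frac{W'\,d^2l}{\pi W|l|^2}=\ln\frac{a^2b^2}{\delta^4|q|^4}+o(1).
\end{equation*}
The error tends to zero pointwise and is at most $C\big(1+|\ln(a/|q|)|+|\ln(b/|q|)|\big)$. Thus all terms converge absolutely for fixed $\delta$, and dominated convergence proves (a).

The form $\EE$ is closed by Fatou's lemma. If $\EE[\phi]<\infty$, part (a) applies with $q=p_1$, since $|\ln(a/b)|\le C(1+V)$. On a test function $\xi$ the truncated operators in~(\ref{trunc}) converge to $H_{12}\xi$, boundedly on the sphere. Polarization then gives $\EE(\phi,\xi)=\langle\phi,H_N\xi\rangle$. So the operator of $\EE$ extends the operator $H^0$ defined by~(\ref{H12}) on test functions.

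\emph{Local form of the Hamiltonian.} Let $K\subset X_N$ be a compact set which does not meet the planes $p_k=0$. Let $e_k\in X_N$ have the entries $1,-1$ in the places $k,k+1$ and zeros elsewhere. For a small fixed $\epsilon$ put
\begin{equation*}
\Lambda v(p)=\sum_k\int_{|l|<\epsilon}\frac{2\,d^2l}{\pi|l|^2}\big(v(p)-v(p+le_k)\big),\qquad\Av v(p)=\int_0^\infty v(tp)\,t^{N-1-2i\nu}\,\frac{dt}t .
\end{equation*}
The operator $\Lambda$ is a Fourier multiplier on $L_2(X_N)$. Its symbol is nonnegative and tends to infinity, because the $e_k$ span $X_N$. The averaging $\Av$ produces homogeneous functions, commutes with~(\ref{H12}), and satisfies $\langle\Av v,\phi\rangle=\int\bar v\phi\,dp$. The norm $\|\Av v\|$ is bounded by a constant times the sum of the $L_2$ norms of $v$ on the shells $2^j<|p|<2^{j+1}$.

For $v$ supported in $K$, Eq.~(\ref{H12}) reads $H_Nv=\Lambda v+Bv$. Here $B$ is a bounded multiplication plus integral operators in $l$ with kernels $O\big((1+|l|)^{-2}\big)$. The norm of $Bv$ on the $j$th shell is $O(2^{-|j|})\|v\|_{L_2}$. Hence $\Av B$ is bounded from $L_2(K)$ to $\HH_N^\nu$.

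\emph{Compactness.} Consider a set of functions with bounded norm and bounded $\EE$. The sum of the potentials $V$ over all bonds tends to infinity near the planes $p_k=0$. So the parts of these functions near the planes have uniformly small norm. Let $\zeta$ be smooth and supported in $K$. In $\zeta\phi=(\zeta We^{-i\theta})(e^{i\theta}\phi/W)$ the first factor is Lipschitz, and likewise for the other bonds. Therefore~(\ref{form}) bounds $\langle\zeta\phi,\Lambda\zeta\phi\rangle$. By the Kolmogorov--Riesz criterion the set is precompact, so the resolvent is compact.

\emph{Core.} It remains to show that every $\phi$ in the domain of $(H^0)^*$ is a limit of test functions in the graph norm. Take $\zeta_0\in C_c^\infty(\mathbb R)$ with $\zeta_0(0)=1$ and put $\zeta_L=\prod_k\zeta_0\big(L^{-1}\ln|p_k/p_{k+1}|\big)$. The kernel of $[H_{12},\zeta_L]$ is bounded by
\begin{equation*}
\frac CL\,\frac{|\ln(a/a')|+|\ln(b/b')|}{|l|^2}.
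\end{equation*}
We apply~(\ref{Schur}) to the two terms with the weights $1/a$ and $1/b$, and find that the commutator has norm $O(1/L)$. So $\zeta_L\phi\to\phi$ in the graph norm, and we may assume that $\phi$ vanishes near the planes.

Then $\phi=\Av v$ with $v=\zeta\phi$, for a suitable smooth $\zeta$ supported in the interior of some $K$. We test $(H^0)^*\phi$ against the functions $\Av(\zeta f)$ with $f\in C_c^\infty(X_N)$. Since $[\Lambda,\zeta]$ and $\Av B$ are bounded, this shows that $\Lambda v\in L_2$. Mollification commutes with $\Lambda$, so there are smooth $v_n$ supported in $K$ such that $v_n\to v$ and $\Lambda v_n\to\Lambda v$ in $L_2$. The test functions $\Av v_n$ tend to $\phi$, and $H^0\Av v_n=\Av\Lambda v_n+\Av Bv_n$ converges as well. This completes the proof of (b).

\section{Estimate of the remainder}\label{app:kernel}

Here we bound the form~(\ref{R}). We return to $\phi$ and to the notation of~(\ref{H12}) and~(\ref{cos}), and put
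\begin{gather*}
\ell=|l|,\qquad\alpha=\frac{\ell}{a+\ell},\qquad\beta=\frac\ell{b'+\ell},\qquad\lambda=\frac b{a+b},\\
g=\alpha+\beta+2c\,\alpha\beta,\qquad G=1+(1+2c)\big(\lambda(1-\lambda')+(1-\lambda)\lambda'\big).
\end{gather*}
Let $\tilde g$ be obtained from $g$ by the exchange $p\leftrightarrow p'$. In the first term of~(\ref{R}) the three edges adjacent to $x_0$ and $x_1$ have lengths $a,\ell,b'$, so that $g_0=g$. Symmetrizing this term, we find $\mathcal R=\oint dp\int d^2l\;k\,\phi\,\phi'$ with
\begin{equation}\label{k}
\pi k=\frac{g\kappa^{-1}+\tilde g\kappa}{\ell^2}-G\,\frac{|p_1+p_2|^2}{aba'b'}
=\frac{(g-G)\kappa^{-1}+(\tilde g-G)\kappa+2G\cos(\theta-\theta')}{\ell^2}.
\end{equation}
The second expression follows from~(\ref{cos}).

The triangle inequalities $a+\ell\ge a'$, $b'+\ell\ge b$, $|\ell-b|\le b'$ and $|\ell-a'|\le a$ show that each of the four quantities
\begin{gather*}
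(1-\alpha)(1-\beta)=\frac{ab'}{(a+\ell)(b'+\ell)},\qquad(1-\lambda)\lambda'=\frac{ab'}{(a+b)(a'+b')},\\
|\alpha-\lambda|=\frac{a\,|\ell-b|}{(a+\ell)(a+b)},\qquad|\beta-(1-\lambda')|=\frac{b'\,|\ell-a'|}{(b'+\ell)(a'+b')}
\end{gather*}
is at most $\kappa$. Since $g=1-(1-\alpha)(1-\beta)+(1+2c)\alpha\beta$, we get $|g-G|\le10\kappa$. By symmetry $|\tilde g-G|\le10\kappa^{-1}$. Also $G\le4$. The second expression in~(\ref{k}) now gives $\pi|k|\le28/\ell^2$ for all $l$.

Let $r=\min(a,b)$ and $\ell\le r/2$. Then $\frac13\le\kappa\le3$, both $g$ and $\tilde g$ are at most $3\ell/r$, and $|p_1+p_2|^2/(aba'b')\le16/r^2$. The first expression in~(\ref{k}) gives $\pi|k|\le32/(\ell r)$. In this region $W'\le2W$, and everywhere $W\ge1/r$. Thus
\begin{equation*}
\int|k|\,\frac{W'}W\,d^2l\le\int_{\ell\le r/2}\frac{64\,d^2l}{\pi\ell r}+\int\frac{252\,r}{\pi(\ell+r)^2}\Big(\frac1{a'}+\frac1{b'}\Big)d^2l .
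\end{equation*}
By the rearrangement inequality, the last integral does not decrease if $a'=|p_1+l|$ and $b'=|p_2-l|$ are both replaced by $\ell$. The right-hand side then becomes an absolute constant $C_0$. The Schur test~(\ref{Schur}) gives $|\mathcal R|\le C_0\|\phi\|^2$.

\end{document}
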